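\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\ord{\mathrm{ord}}
\def\RR{\mathfrak{R}}
\def\QQ{\mathcal{Q}}
\def\z{\mathbf{z}}
\def\e{\mathbf{e}}
\def\p{\mathbf{p}}
\def\bom{\boldsymbol{\omega}}
\def\eps{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Superelliptic jacobians and primitive Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic zero and the function field $K$ of a curve over $k$. The basic example is $K=k(t)$. We denote by $\bar K$ an algebraic closure of $K$ and by $\Gal(K)$ the Galois group of $\bar K/K$.

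\begin{defn}
An abelian variety over $\bar K$ is {\sl isotrivial} if it descends to $k$. The {\sl constant part} $X^c$ of an abelian variety $X$ over $K$ is its largest isotrivial abelian subvariety. Following \cite{Z}, we call $X$ {\sl completely non-isotrivial} if $X^c=0$. Equivalently, $X$ receives no non-zero $\bar K$-homomorphism from an abelian variety defined over $k$.
\end{defn}

Let $f(x)\in K[x]$ have degree $n\ge3$ and $n$ distinct roots. We write $\RR_f$ for the set of roots and $\Gal(f)$ for the Galois group, viewed as a group of permutations of $\RR_f$. Let $q=p^r$ be a power of a prime $p$ that does not divide $n$. The smooth projective curve $C_{f,q}:y^q=f(x)$ has the automorphism $\delta_q(x,y)=(x,\zeta_qy)$. Let $J^{(f,q)}$ be the largest abelian subvariety of its jacobian $J(C_{f,q})$ on which $\delta_q$ satisfies the $q$th cyclotomic equation. It has dimension $(n-1)\varphi(q)/2$, and $J(C_{f,q})$ is isogenous to $\prod_{i=1}^rJ^{(f,p^i)}$ \cite[Lemma 5.11, Cor. 5.12]{Z}.

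Zarhin \cite[Th. 1.5, Th. 5.18]{Z} proved that $J^{(f,q)}$ is completely non-isotrivial when $K=k(t)$, the group $\Gal(f)$ is {\sl doubly transitive} and $(n,q)\ne(3,4)$. From this he deduced that $\End(J^{(f,q)})=\Z[\zeta_q]$ for $n=3,4$. His proof needs the Galois module of $\delta_q$-fixed points to have only scalar endomorphisms. Double transitivity is also the standing hypothesis in the later papers \cite{Z2,Z3} on endomorphism rings.

Here we weaken double transitivity to {\sl primitivity}. Transitivity alone is not enough in any composite degree (Example \ref{imprim}). There is one obvious primitive exception: we call $f$ a {\sl binomial} if $f=c((x-x_0)^n-b)$ with $b,c,x_0\in K$.

\begin{thm}\label{main}
Suppose that $\Gal(f)$ is primitive and that $p\ge17$ or $q=2$. Then $J(C_{f,q})$ is completely non-isotrivial if and only if $f$ is not a binomial.
\end{thm}

For the smaller primes we have the following two results.

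\begin{thm}\label{finite}
Suppose that $\Gal(f)$ is primitive, $f$ is not a binomial and $q\ne3,4,8$. Then $J^{(f,q)}$ is completely non-isotrivial, except possibly for finitely many pairs $(n,q)$. In any exception $n$ divides $148!$, all prime divisors of $n$ are at most $73$, and $q<2n$.

In particular, $J(C_{f,q})$ is completely non-isotrivial for all $p\ge5$ as soon as $n$ does not divide $148!$.
\end{thm}

\begin{thm}\label{prime}
Suppose that $n$ is prime, $f$ is irreducible and not a binomial, and $(n,q)\ne(3,4)$. Then $J^{(f,q)}$ is completely non-isotrivial.
\end{thm}

The main step is a bound on the constant part that does not depend on $n$. We say that the constant part of $J^{(f,q)}$ {\sl comes from a curve} if it lies in $\psi^*J(D)$, where $D$ is a curve over $k$ and $\psi:C_{f,q}\to D$ is a non-constant $\bar K$-morphism such that the subfield $\psi^*k(D)$ of $\bar K(x,y)$ is stable under $\delta_q$ and $\Gal(K)$.

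\begin{thm}\label{bound}
Suppose that $f$ is irreducible, $q\ne3,4,8$, and the constant part of $J^{(f,q)}$ does not come from a curve. Write its dimension as $d\varphi(q)/2$. Then $d\le74$. If $q\ge17$ is odd then $d\le7$.
\end{thm}

The pair $(3,4)$ is a true exception \cite[Th. 5.17]{Z}. We do not know whether there are others. The cases left open have composite $n$ and either $q\in\{3,4,8\}$ or $(n,q)$ in a finite set with $p\le13$. We make no claim about endomorphism rings.

We study regular one-forms on the surface fibered by $C_{f,q}$. The first step, the Castelnuovo--de Franchis theorem applied to pairs of eigenforms, is classical for cyclic covers of the plane (see \cite{ACL} for that subject). Chen, Lu and Zuo \cite{CLZ} used it for superelliptic families. It settles the case $q=2$, which is close to Pirola's rigidity theorem for hyperelliptic curves \cite{P}. For $q>2$ it leaves open constant parts of CM-type onto which the surface maps with two-dimensional image. We treat these by counting zeros of Wronskians, in the spirit of \cite{BM}, but in two variables. The count produces a second order equation for the abelian integrals and forces it to be the Euler--Poisson--Darboux equation \cite{D}. Reduction modulo primes and the classification of finite subgroups of $\mathrm{PGL}_2(\C)$ then lead to a contradiction.

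Section \ref{abvar} gives examples and bounds $n$ in terms of $d$. Section \ref{pencils} treats constant parts that come from curves. Section \ref{epd} contains two lemmas on the Euler--Poisson--Darboux equation, and Section \ref{wronsk} introduces the Wronskians. Section \ref{superjac} contains the central argument and the proofs of the theorems above.

\section{Abelian varieties}\label{abvar}

\begin{ex}\label{binom}
If $f$ is a binomial then $C_{f,q}$ is isomorphic over $\bar K$ to $y^q=x^n-1$, so its jacobian is isotrivial. The group $\Gal(f)$ is cyclic. It is primitive for $f=x^n-t$ over $k(t)$ when $n$ is prime.
\end{ex}

\begin{ex}\label{imprim}
Let $n=n_1n_2$ with $n_1,n_2>1$, and let $h\in k[x]$ be a general polynomial of degree $n_2$. Then $f=h(x)^{n_1}-t$ is irreducible over $k(t)$ and is not a binomial. The curve $C_{f,q}$ covers the isotrivial curve $y^q=u^{n_1}-t$, so $J^{(f,q)}$ has a non-zero constant part.
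\end{ex}

By the Lefschetz principle we take $k=\C$ from now on. We put
$$X=J^{(f,q)},\quad G=\Gal(f),\quad E=\Q(\zeta_q),\quad \lambda=1-\zeta_q,\quad d=2\dim(X^c)/\varphi(q).$$
By \cite[Lemma 5.11]{Z}, the kernel $X_\lambda$ of $\lambda=1-\delta_q$ is isomorphic to the Galois module $V_{f,p}$ of functions $\RR_f\to\F_p$ with sum zero.

The subvariety $X^c$ is defined over $K$ and stable under $\delta_q$. Over a finite Galois extension of $K$ it becomes isomorphic to a complex abelian variety $A$. Hence $\Gal(K)$ acts on its torsion points through a finite group $\Gamma$ of automorphisms of $A$ that commute with $\delta_q$. The group $\Gamma$ acts faithfully on $H_1(A,\Q)\cong E^d$. Let $\chi$ be the character of this $d$-dimensional representation.

\begin{lem}\label{group}
Suppose that $G$ is primitive and $d\ge1$.
\begin{itemize}
\item[(i)] The degree $n$ divides $(2d)!$ and its prime divisors are at most $d+1$. In particular, $d\ge2$.
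\item[(ii)] If $p>2d+1$ then $n\le4^{[d/2]}$.
\end{itemize}
\end{lem}

\begin{proof}
The group $A_\lambda$ is a non-zero submodule of $V_{f,p}$. It contains a non-constant function, because $p\nmid n$. The common level sets of its functions form a system of blocks, so they are single points. Thus $G$ acts faithfully on $A_\lambda$. Hence $G$ is a quotient of $\Gamma$, and $n$ divides $|\Gamma|$.

(i) Let $\ell\ne p$ be a prime and $\Pi$ a Sylow $\ell$-subgroup of $\Gamma$. On $\Pi$ the values of $\chi$ lie in $E\cap\Q(\zeta_{|\Pi|})=\Q$, so they are integers in $[-d,d]$. Then
$$\sum_{g\in\Pi}\ \prod_{j=-d}^{d-1}(\chi(g)-j)=(2d)!,$$
and the left side is divisible by $|\Pi|$. If $\Pi\ne1$ then $\ell-1\le d$, since the $\ell$th cyclotomic polynomial is irreducible over $E$.

(ii) A finite complex linear group of degree less than $(p-1)/2$ has a normal Sylow $p$-subgroup \cite{FT}. For $\Gamma$, this subgroup maps trivially to $G$, because non-trivial normal subgroups of $G$ are transitive. The kernel of $\Gamma\to G$ is a $p$-group. By the Schur--Zassenhaus theorem we may therefore regard $G$ as a subgroup of $\Gamma$ of order prime to $p$. Then $\chi$ is rational on $G$.

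Fix $a\in\RR_f$ with stabilizer $G_a$. The module $A_\lambda$ has no non-zero $G$-invariants, and evaluation at $a$ is a non-zero $G_a$-invariant linear form on it. As $p\nmid|G|$, there is a vector $v\in H_1(A,\Q)$ fixed by $G_a$ but not by $G$. Let $M$ be the lattice spanned by the vectors $gv-v$, and let $\bar M=M/M'$ be a simple quotient of the $G$-module $M/2M$. The map
$$\RR_f\to(v+M)/M',\qquad ga\mapsto gv,$$
is equivariant and non-constant, hence injective. So $n\le|\bar M|$.

Now $\bar M\otimes\bar\F_2$ is a sum of pairwise non-isomorphic simple modules, each of which occurs in the reduction of $\chi$. Hence $\dim\bar M\le d$. Suppose that equality holds and $d$ is odd. Since $\chi$ is real, one of the constituents is self-dual of odd dimension. In characteristic $2$ such a simple module is trivial, by Fong's lemma \cite[Ch. 2]{N}. Then $\bar M$ is trivial and $d=1$, contrary to (i).
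\end{proof}

\section{Pencils}\label{pencils}

Fix $t\in K\setminus k$ and put $F=\bar K(x)$. The derivations $\partial_x,\partial_t$ of $K(x)$ extend uniquely to its algebraic closure. For $a\in\bar K$ we write $\dot a=\partial_ta$.

For a finite extension $L/K$ let $S_L$ be a smooth projective surface with function field $L(x,y)$. It is fibered over the curve with function field $L$, and the generic fiber is $C_{f,q}$. For $0<j<q$ prime to $p$, let $\Omega_j$ be the complex vector space of the one-forms
$$\omega=(R\,dx+T\,dt)/y^j,\qquad R,T\in F,$$
that are regular on some $S_L$. These forms are closed, and $\Gal(K)$ acts linearly on $\Omega_j$.

The Albanese variety of $S_L$ is isogenous to the product of the jacobian of the base and the $L/k$-trace of $J(C_{f,q})$. Therefore
\begin{equation}\label{dims}
\dim\Omega_j+\dim\Omega_{q-j}=d,\qquad \Omega_j\otimes_\C\bar K\hookrightarrow H^0(C_{f,q},\Omega^1)\otimes_K\bar K .
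\end{equation}
Near a root $a$ we have $\omega=(R\,d(x-a)+(T+\dot aR)\,dt)/y^j$. So regularity along the generic fiber gives
\begin{equation}\label{reg}
\begin{gathered}
R,T\in\bar K[x],\quad \deg R<nj/q-1,\quad \deg T<nj/q,\\
T(a)+\dot aR(a)=0\quad\text{for all } a\in\RR_f .
\end{gathered}
\end{equation}
For two such forms $RT'-R'T$ is divisible by $f$. Comparing degrees, we get
\begin{equation}\label{wedge}
\Omega_j\wedge\Omega_{j'}=0\quad\text{if } j+j'\le q .
\end{equation}

By a {\sl pencil} we mean a subfield $k(D)\subset\bar K(x,y)$ of transcendence degree one over $k$ that is algebraically closed in $\bar K(x,y)$ and not contained in $\bar K$. It is the function field of a curve $D$. For large $L$ it defines a rational map from $S_L$ to $D$ with connected fibers.

Suppose that a pencil is stable under $\delta_q$ and that a non-zero form in some $\Omega_j$ is pulled back from $D$. Then $\delta_q$ has order $q$ on $D$, and the quotient curve is rational, being dominated by the $x$-line. Hence
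\begin{equation}\label{pencil}
k(D)=k(u,y_1),\qquad u\in F,\quad y_1\in yF,\quad y_1^q=g(u),\quad g\in k(u).
\end{equation}

\begin{lem}\label{fromcurve}
If $G$ is primitive and $X^c\ne0$ comes from a curve, then $f$ is a binomial.
\end{lem}

\begin{proof}
Replacing $k(D)$ by its algebraic closure in $\bar K(x,y)$, we get a Galois-stable pencil \eqref{pencil}. Since $D$ has positive genus, it has at least three branch points over the $u$-line. If $u$ has ramification index $e_P$ at $P\in\P^1(\bar K)$ then
$$e_P\,\ord_{u(P)}(g)\equiv\ord_P(f)\pmod q .$$
So $u$ sends $\infty$ and the roots of $f$ to points of $\P^1(k)$ at which $\ord(g)$ is prime to $p$. The group $\Gal(K)$ acts on $k(u)$ through a finite subgroup of $\mathrm{PGL}_2(k)$ that fixes $b'=u(\infty)$, and $a\mapsto u(a)$ is an equivariant map on $\RR_f$. By primitivity this map is constant or injective.

Suppose that it is constant with value $b$. Over a branch point other than $b,b'$ all the $e_P$ are divisible by $p$. If there were two such points, we could move them to $0$ and $\infty$, and $u$ would be a $p$th power in $F$. This is impossible, since $k(u)=k(D)\cap F$ is algebraically closed in $F$. So there is exactly one such point, $b\ne b'$, and $p$ divides $\deg u$. Summing the congruence over the fiber of $b$ gives $\deg(u)\,\ord_b(g)\equiv n\pmod q$. This contradicts $p\nmid n$.

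Thus the map is injective. Each of the $n+1$ fibers over $b'$ and the points $u(a)$ has only one point with $q\nmid e_P$. Hurwitz's formula gives
$$(n+1)(1-1/q)(\deg u-1)\le2(\deg u-1).$$
If $(n,q)\ne(3,2)$ then $\deg u=1$. Taking $b'=\infty$, we see that $u$ is linear in $x$ and the $u(a)$ form an orbit of a finite group of affine maps. So $f$ is a binomial. If $(n,q)=(3,2)$ then $X$ is an isotrivial elliptic curve and $\Gamma$ contains an automorphism of order $3$. It permutes the roots by an affine map of the $x$-line, and again $f$ is a binomial.
\end{proof}

For $q>2$ let $j_0$ be the least integer greater than $q/2$ and prime to $p$. We put
$$Z=\Omega_{j_0},\qquad \beta=1-j_0/q,\qquad \eps=1-2\beta=
\begin{cases}1/q& (p \text{ odd}),\\ 2/q&(p=2).\end{cases}$$
Note that $\eps\le1/5$ if and only if $q\ne3,4,8$.

\begin{lem}\label{notcurve}
Suppose that $d\ge2$ and $X^c$ does not come from a curve. Then:
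\begin{itemize}
\item[(i)] $q>2$, $\dim Z=d$ and $Z\wedge Z\ne0$;
\item[(ii)] $d<\eps n+1$;
\item[(iii)] the forms in $Z$ that are pulled back from a given $\delta_q$-stable pencil form a space of dimension at most $2$, and at most $1$ if $p$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that for some $j$ all forms in $\Omega_j+\Omega_{q-j}$ are proportional over the function field. Then they are pulled back from one pencil $D$. This is the Castelnuovo--de Franchis theorem \cite[Ch. IV, \S5]{BHPV}, except when $q=d=2$, in which case $A$ is itself a curve. The field $k(D)$ consists of the functions whose differentials are proportional to these forms, so it is stable under $\delta_q$ and $\Gal(K)$. By \eqref{dims} the image of $J(D)$ contains $X^c$, contrary to our hypothesis. In view of \eqref{wedge}, we conclude that $\Omega_j=0$ for all $j\le q/2$, and (i) follows.

(ii) Let $\mathbf R,\mathbf T\in\bar K[x]^d$ be the vectors of coefficients of a basis of $Z$. By (i) and \eqref{reg}, $\mathbf R\wedge\mathbf T$ is $f$ times a non-zero polynomial vector of degree less than $\eps n-1$. So $\mathbf R$ and $\mathbf T$ generically span a subbundle $\mathcal O(-b_1)\oplus\mathcal O(-b_2)$ of $\mathcal O^d$ on $\P^1_{\bar K}$ with $b_1+b_2<\eps n-1$. By \eqref{dims} no non-zero linear form on $\bar K^d$ vanishes on this subbundle. Hence $d\le b_1+b_2+2$.

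(iii) We may assume that the pencil has the form \eqref{pencil}. Let $l_1,\dots,l_N$ be the orders of $g$ at the branch points. The regular differentials on $D$ that lie in $k(u)\,du/y_1^j$ form a space of dimension $\sum_i\{jl_i/q\}-1$, which embeds in $\Omega_j$. This dimension is $0$ for $j<q/2$, hence $N-2$ for $j>q/2$. Thus for every $j$ prime to $p$
$$\frac{N-2}2\le\sum_{i=1}^N\left|\left\{\frac{jl_i}q\right\}-\frac12\right| .$$
Average over $j$. The mean of each summand is at most $1/4$. For $p=2$ this follows by pairing fractions that differ by $1/2$. For odd $p$ the mean is less than $1/4$, because $\sum_{j=1}^{l-1}|j/l-1/2|=(l-2+1/l)/4$ for odd $l$. So $N\le4$, and $N\le3$ if $p$ is odd.
\end{proof}

\section{The Euler--Poisson--Darboux equation}\label{epd}

In this section $\eps=1/s$ with an integer $s\ge5$, and $\beta=(1-\eps)/2$. We write a closed one-form as $\omega=dz$. Although $z$ need not be rational, $\mathcal Az$ is a well-defined rational function for every differential operator $\mathcal A$ without constant term.

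Let $M$ be the function field of a surface over $\bar\Q$, and let $\eta_1,\eta_2$ be a basis of its one-forms such that
\begin{equation}\label{MC}
d\eta_1=\eta_2\wedge\eta_1,\qquad d\eta_2=\eta_1\wedge\eta_2 .
\end{equation}
Then the linear system
\begin{equation}\label{system}
dw=-w(\eta_1+\eta_2),\qquad dU=-w\eta_1
\end{equation}
is integrable. Take a local solution with $w\ne0$ and put $V=U-w$, so that $dV=w\eta_2$. Split a closed form as $\omega=dz=\omega_1+\omega_2$, where $\omega_i$ is a multiple of $\eta_i$. In the coordinates $U,V$ the equation
\begin{equation}\label{laplace}
d\omega_2=\beta(\eta_1\wedge\omega_2-\eta_2\wedge\omega_1)
\end{equation}
becomes the Euler--Poisson--Darboux equation
\begin{equation}\label{EPD}
(U-V)\,z_{UV}=\beta\,(z_U-z_V).
\end{equation}

We use the following case of Grothendieck's conjecture, due to D. and G. Chudnovsky, Andr\'e and Bost \cite[\S2.4]{B}: {\sl an integrable triangular linear system on a smooth variety over a number field, whose $\ell$-curvature vanishes modulo almost all primes $\ell$, has only algebraic solutions.}

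\begin{lem}\label{algebraic}
Suppose that an automorphism of $M/\bar\Q$ interchanges $\eta_1$ and $\eta_2$. Suppose that a vector $\bom=d\z$ of closed forms on a finite extension of $M$ satisfies \eqref{laplace}, and that the first and second derivatives of $\z$ span a space of dimension $4$. Then $U$ and $V$ are algebraic functions.
\end{lem}

\begin{proof}
Let $X_1,X_2$ be the vector fields dual to $\eta_1,\eta_2$. Then $[X_1,X_2]=X_1-X_2$, and \eqref{laplace} says that
\begin{equation}\label{XX}
X_iX_j\z=\beta X_i\z+(\beta-1)X_j\z\qquad(i\ne j).
\end{equation}
The vectors $X_1\z,X_2\z,X_1^2\z,X_2^2\z$ are linearly independent. All of this persists modulo almost all primes of a number field of definition. We work modulo such a prime, of large residue characteristic $\ell$.

Adjoin an indeterminate $w$ with $X_iw=-w$. The derivations $\partial_U=-w^{-1}X_1$ and $\partial_V=w^{-1}X_2$ commute, $\partial_Uw=1=-\partial_Vw$, and \eqref{EPD} holds with $w$ in place of $U-V$. Put $\z_{a,b}=\partial_U^a\partial_V^b\z$. Differentiating \eqref{EPD} gives
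$$w\,\z_{a+1,b+1}=(\beta+b)\,\z_{a+1,b}-(\beta+a)\,\z_{a,b+1}.$$
Taking $a=b\equiv-\beta\pmod\ell$ with $0\le a<\ell$, we find $\z_{a+1,a+1}=0$. Hence $\z_{\ell,\ell}=0$. By Cartan's formula, $\z_{0,\ell}$ and the value of $\bom$ on the derivation $\partial_V^\ell$ have the same differential. Moreover
$$Y_1:=X_1^\ell-X_1=-w^\ell\partial_U^\ell,\qquad Y_2:=X_2^\ell-X_2=w^\ell\partial_V^\ell .$$
So the vector fields $Y_1,Y_2$ satisfy $Y_1Y_2\z=0$.

Suppose that both are non-zero. This second order relation must be a multiple of \eqref{XX}. Comparing symbols, $Y_1$ is a multiple of $X_i$ and $Y_2$ is a multiple of $X_j$ with $i\ne j$. Then $X_iX_j\z$ is a multiple of $X_j\z$, which contradicts \eqref{XX}. So one of the $Y_i$ vanishes, and by symmetry both do.

In the frame $X_1,X_2$ the connection of \eqref{system} is $\nabla(X_i)=X_i+N_i$ with the constant idempotent matrices
$$N_1=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad N_2=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
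Hence $\nabla(X_i)^\ell=\nabla(X_i)=\nabla(X_i^\ell)$, and the $\ell$-curvature vanishes. The theorem quoted above applies.
\end{proof}

\begin{lem}\label{filtration}
Let $Z$ be a space of regular one-forms on a smooth projective surface whose function field is a finite extension of $\C(U,V)$. Suppose that all these forms satisfy \eqref{EPD}. Embed the function field over $\C$ in a field of Puiseux series $\bar K((\xi^{1/N}))$, with valuation $v$, and suppose that $v(U),v(V)\ge\mu>0$. Then there are subspaces
$$Z\supset Z^{(1)}\supset Z^{(2)}\supset\cdots,\qquad \mathrm{codim}\,Z^{(i)}\le6i,$$
such that every form in $Z^{(i)}$ is the differential of a Puiseux series $g$ with $v(g)\ge i\mu$.
\end{lem}

\begin{proof}
Let $Y$ be the normalization of the $(U,V)$-plane in the field generated by $U$, $V$ and all the $z_U,z_V$. Our forms descend to this field and are regular on the smooth locus of $Y$.

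Consider an irreducible curve in the plane other than $U=V$ and the horizontal and vertical lines. Near a general point of it, with local equation $\theta=0$, each branch of $z$ is a Puiseux series in $\theta$. If $c\,\theta^\gamma$ is its first term with non-integral exponent, then \eqref{EPD} gives $(U-V)\theta_U\theta_V\gamma(\gamma-1)c=0$ on the curve, which is absurd. So $Y$ is unramified over such curves.

The center $o$ of $v$ on $Y$ lies over the origin. Near $o$ the cover is branched only over $UV(U-V)=0$. This cover of a ball extends to a cover of $\C^2$ branched over the same three lines, and a finite power of the scaling action lifts to it. Thus $(Y,o)$ is analytically the vertex of a normal affine cone. Its ring is graded by non-negative rational numbers, with $U$ and $V$ of degree $1$.

Decompose $\omega\in Z$ into homogeneous components $\omega_\rho$. Each is closed, is regular on the smooth locus and satisfies \eqref{EPD}. Its contraction $g_\rho$ with $U\partial_U+V\partial_V$ is a regular function of degree $\rho$, and $\rho\,\omega_\rho=dg_\rho$. So $\omega_\rho=0$ for $\rho<0$. Put $r=V/U$. Then $\omega_0=g_0\,dU/U+\phi(r)\,dr$, where $g_0$ is constant and $\phi$ solves a first order linear equation determined by $g_0$. So the $\omega_0$ span a space of dimension at most $2$.

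For $\rho>0$ we have $g_\rho=U^\rho\phi(r)$, where $\phi$ is an algebraic solution of
$$r(1-r)\phi''+\big(1-\rho-\beta-(1-\rho+\beta)r\big)\phi'+\beta\rho\,\phi=0 .$$
This is the hypergeometric equation with parameters $(-\rho,\beta;1-\rho-\beta)$. Its exponent differences are $\rho+\beta$, $\eps$, $\rho+\beta$. It is reducible only if $\rho\equiv0$ or $\eps$ modulo $\Z$.

Suppose that it is irreducible and $\phi\ne0$. Then its monodromy is finite. Projectively, it is the pullback under $r\mapsto((1+r)/(1-r))^2$ of the equation with exponent differences $1/2$, $\rho+\beta$, $\eps/2$. The projective monodromy group of the latter is finite, is not cyclic, and contains an element of order $2s\ge10$. So it is dihedral, and the other two local monodromies are reflections. Hence $\rho+\beta\equiv1/2$, that is, $\rho\equiv\eps/2$ modulo $\Z$.

Thus at most $3i$ degrees $\rho<i$ occur, each contributing at most two dimensions. Let $Z^{(i)}$ be defined by $\omega_\rho=0$ for all $\rho<i$. For $\omega\in Z^{(i)}$ we have $\omega=dg$ with $g=\sum_{\rho\ge i}g_\rho/\rho$ in the completed local ring of $Y$ at $o$. This ring maps continuously to the Puiseux series. Each $g_\rho$ satisfies a homogeneous integral equation over $\C[U,V]$, so $v(g_\rho)\ge\rho\mu$.
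\end{proof}

\section{Wronskians}\label{wronsk}

In this section and in Theorem \ref{key} we assume that $q\ne2,3,4,8$, so that $\beta\ge2/5$. Let $\bom=d\z$ be the vector formed by a basis of $Z$. Let $O_i$ be the $F$-span of the derivatives of $\z$ of orders $1,\dots,i$. It is a subspace of $F^{\dim Z}y^{-j_0}$. We put $O_0=0$ and $H(i)=\dim O_i/O_{i-1}$.

The principal symbols of the operators without constant term that kill $\z$ form a graded ideal $I$ in the polynomial ring $F[\partial_x,\partial_t]$. For $i\ge1$, the space $O_i/O_{i-1}$ is the degree $i$ part of the quotient ring.

For $P\in\P^1(\bar K)$ let $\xi$ be the local parameter $x-P$ or $1/x$. We embed the algebraic closure of $F$ in the Puiseux series in $\xi$ over $\bar K$ and write $v_P$ for the valuation. For a vector, a form or a symbol, $v_P$ is the minimum over its coefficients, taken in the frame $dx,dt$ or $\partial_x,\partial_t$. At a finite point $\partial_x$ and $\partial_t$ preserve $\bar K[[\xi]]$ and lower $v_P$ by at most $1$. At $\infty$ they do not lower $v_P$.

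At a root $a$ we also use the frame $\partial_\xi=\partial_x$, $\partial_\tau=\partial_t+\dot a\partial_x$. Here $\partial_\tau$ acts on the coefficients of a series. By \eqref{reg}, the coordinates of $\z_\xi$ lie in $\xi^{\beta-1}\bar K[[\xi]]$ and those of $\z_\tau$ lie in $\xi^\beta\bar K[[\xi]]$. At the other finite points all derivatives of $\z$ are regular. At infinity $v_\infty(\z_x)>1$ and $v_\infty(\z_t)>0$.

If the coordinates of $\mathbf g$ lie in $\xi^\gamma\bar K[[\xi]]$, then $\mathbf g\wedge\partial_\xi\mathbf g\wedge\dots\wedge\partial_\xi^{l-1}\mathbf g$ has valuation at least $l\gamma$, because Wronskians are homogeneous under multiplication by $\xi^\gamma$. Let $\Sigma$ be a set of $N$ monomials $\partial_\xi^i\partial_\tau^j\ne1$ such that $\Sigma\cup\{1\}$ is closed under lowering $i$. If $l$ of them are powers of $\partial_\xi$, we get
\begin{equation}\label{local}
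v_a\Big(\bigwedge_{\mathcal A\in\Sigma}\mathcal A\z\Big)\ge N\beta-l .
\end{equation}
On the other hand, a non-zero vector $W$ with coordinates in $Fy^j$ satisfies
\begin{equation}\label{sum}
\sum_Pv_P(W)\le0 .
\end{equation}

\begin{lem}\label{quadric}
$H(i)\le2$ for all $i\ge1$.
\end{lem}

\begin{proof}
Let $W$ be the wedge product of the five derivatives of $\z$ of order $1$ or $2$. It does not change when $\partial_t$ is replaced by $\partial_\tau$. By \eqref{local}, $v_a(W)\ge5\beta-2\ge0$ at the roots. Also $v_P(W)\ge0$ at the other finite points and $v_\infty(W)>0$. By \eqref{sum}, $W=0$. So $I$ contains a non-zero form of degree at most $2$.
\end{proof}

\begin{lem}\label{hilbert}
Suppose that $d\ge2$ and $X^c$ does not come from a curve. Let $l$ be the largest integer with $\dim O_l=2l$. Then $d\le2l+2$, and $d\le2l+1$ if $p$ is odd.
\end{lem}

\begin{proof}
By Lemma \ref{notcurve}(i), $l\ge1$. By \eqref{dims} the union of the $O_i$ has dimension $d$. We may assume that $d\ge2l+2$. Then $H(l+1)=1$ and $H(l+2)\ne0$.

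Choose a non-zero functional $\Lambda$ on forms of degree $l+2$ that kills $I_{l+2}$. The functionals $\Lambda(\partial_x\,\cdot)$ and $\Lambda(\partial_t\,\cdot)$ both kill the hyperplane $I_{l+1}$, so they are dependent. Hence $\Lambda$ kills all multiples of a non-zero linear form $\mathcal X$, and it is evaluation at the zero of $\mathcal X$. It follows that $I_{l+1}$ consists of the multiples of $\mathcal X$. So the vector field $\mathcal X$ maps $O_l$ to itself.

Write $O_l=O'y^{-j_0}$ with $O'\subset F^d$. The entries of the reduced echelon basis of $O'$ are killed by $\mathcal X$. They are not all in $k$, since $O_{l+1}\ne O_l$. Let $u$ be a non-constant entry; the other entries are algebraic over $k(u)$. Since $\mathcal X\z\in O_l$, the restrictions of the forms of $Z$ to a general level curve of $u$ span a space of dimension at most $2l$. In particular $u\notin\bar K$, by \eqref{dims}. The algebraic closure of $k(u)$ in $\bar K(x,y)$ is a $\delta_q$-stable pencil. A regular one-form that vanishes on a smooth connected fiber is pulled back from the base. So this pencil carries a subspace of $Z$ of dimension at least $d-2l$, and Lemma \ref{notcurve}(iii) applies.
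\end{proof}

\section{Superelliptic jacobians}\label{superjac}

\begin{thm}\label{key}
Suppose that $f$ is irreducible. Let $m=37$, or let $m=4$ and $\eps\le1/17$. Then $\dim O_m<2m$.
\end{thm}

\begin{proof}
Put $\sigma=\sum_{j=0}^{2m-1}[j/6]$, so $\sigma=420$ for $m=37$ and $\sigma=2$ for $m=4$. In both cases
\begin{equation}\label{numerical}
\eps\Big(4+\frac{32}{m-1}+\frac m\sigma\Big)<1 .
\end{equation}
Assume that $\dim O_m=2m$. This means that a certain minor, built from finitely many regular forms on a surface $S_L$, is non-zero. This condition and the irreducibility of the curve $f=0$ survive specialization to a general $\bar\Q$-point of a variety over which all the data are defined. So we may assume that $K$, $f$ and $Z$ are defined over $\bar\Q$.

In degrees at most $m$ the ideal $I$ is generated by one quadratic form
$$\QQ=c_0\partial_t^2+c_1\partial_x\partial_t+c_2\partial_x^2 .$$
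We normalize it so that the first non-zero coefficient is $1$. By Galois invariance $c_i\in K(x)$. Below, $a$ denotes a root of $f$, and $\sum'$ is the sum over the points of $\P^1(\bar K)$ that are not roots.

\smallskip
{\sl Step 1. The symbol has small degree.}
For $1\le i\le m$ choose forms $\mathcal A_i,\mathcal B_i$ of degree $i$ which, together with the products of $\QQ$ and the monomials of degree $i-2$, form a basis of determinant $\pm1$ relative to the monomial basis. For $l\le m$ put
$$W_l=\bigwedge_{i=1}^l\mathcal A_i\z\wedge\mathcal B_i\z\ne0,\qquad \nu_l(P)=v_P(W_l),\qquad h_P=-v_P(\QQ)\ge0 .$$
Up to sign, $W_l$ does not depend on the choices. Neither $W_l$ nor the normalization of $\QQ$ changes when $\partial_t$ is replaced by $\partial_\tau$.

Let $P$ be a non-root. The form $\xi^{h_P}\QQ$ has non-zero reduction. So we can choose $\mathcal B_i$ to be a monomial and $\mathcal A_i$ to be a monomial times a function of valuation $(i-1)h_P$. Hence
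\begin{equation}\label{lower}
\nu_l(P)\ge\binom l2h_P\ge0,\qquad\text{and}\qquad \nu_l(\infty)>0 .
\end{equation}
At a root, take for $\mathcal A_i,\mathcal B_i$ the two monomials in $\partial_\xi,\partial_\tau$ that are not divisible by the leading monomial of $\QQ$. By \eqref{local}, $\nu_l(a)\ge2l\beta-l=-l\eps$. Thus \eqref{sum} gives
\begin{equation}\label{budget}
{\sum}'\nu_l(P)\le l\eps n .
\end{equation}
If $\QQ=\partial_x^2$ then \eqref{local} gives $\nu_2(a)\ge4\beta-1>0$, contradicting \eqref{sum}. So $c_0$ or $c_1$ is non-zero.

The number $\nu_l(a)$ lies in $-l\eps+\Z$ and is the same for all roots, since $G$ is transitive. It cannot be positive. As $2\eps<1$, we get
\begin{equation}\label{generic}
\nu_1(a)=-\eps,\qquad \nu_2(a)=-2\eps .
\end{equation}
The five vectors
$$\e_1=\xi^{1-\beta}\z_\xi,\quad \e_2=\xi^{-\beta}\z_\tau,\quad \e_3=\partial_\xi\e_1,\quad \e_4=\partial_\xi\e_2,\quad \e_5=\partial_\tau\e_2$$
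are regular at $a$ and span a space of dimension $4$. We have $W_2=\pm\xi^{-2\eps}\e_1\wedge\e_2\wedge\e_3\wedge\e_i$, where $i=4$ if $c_0=1$ and $i=5$ otherwise. By \eqref{generic} these four vectors are independent modulo $\xi$, so the fifth is a combination of them with regular coefficients. Taking symbols, we find that $\QQ$ is a combination of $\partial_\tau^2$, $\partial_\xi\partial_\tau$ and $\xi\partial_\xi^2$ with regular coefficients. In other words,
\begin{equation}\label{char}
h_a=0,\qquad\text{and}\qquad \QQ(dx-\dot a\,dt)\ \text{ vanishes at } a .
\end{equation}
Put $h=\sum_Ph_P$. This is the degree of $\QQ$ in $x$ after clearing denominators. By \eqref{lower} and \eqref{budget},
\begin{equation}\label{small}
h\le\frac{2\eps n}{m-1}<\beta n .
\end{equation}

\smallskip
{\sl Step 2. The symbol is irreducible over $K(x)$.}
Otherwise it is proportional to a product of two vector fields $b_0\partial_t+b_1\partial_x$ with $b_0,b_1\in K[x]$ of degree at most $h$. By \eqref{char} and transitivity, one of them satisfies $b_1(a)=\dot a\,b_0(a)$ at every root. For each form in $Z$, the polynomial $b_0T+b_1R$ then vanishes at all roots, by \eqref{reg}. Its degree is less than $h+(1-\beta)n<n$, so it is zero. This contradicts $H(1)=2$.

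Hence $c_0=1$. Let $r_1,r_2$ be the roots of $r^2-c_1r+c_2$, and let $M=K(x,r_1)$. Put $\theta_i=dx-r_i\,dt$, and split $\bom=\bom_1+\bom_2$, where $\bom_i$ is a multiple of $\theta_i$. Then $d\bom_2$ is given by a second order operator whose symbol is proportional to $\QQ$. So its coefficient lies in the span of $\z_x$ and $\z_t$. Consequently there are unique multiples $\eta_i$ of $\theta_i$ such that
\begin{equation}\label{eq}
d\bom_2=\beta(\eta_1\wedge\bom_2-\eta_2\wedge\bom_1).
\end{equation}
By uniqueness $\eta_1$ and $\eta_2$ are defined over $M$, and the involution of $M/K(x)$ interchanges them.

\smallskip
{\sl Step 3. The poles of $\eta_1$ and $\eta_2$.}
Put $\kappa_P=v_P(r_1-r_2)+h_P\in\frac12\Z$. Scale $\theta_i$ to a form $\vartheta_i$ with $v_P(\vartheta_i)=0$. By Gauss's lemma $\kappa_P=v_P(\vartheta_1\wedge\vartheta_2)\ge0$, and $\sum_P\kappa_P=h$. Since $2h<n$, transitivity gives $\kappa_a=0$. Write $\bom_i=\p_i\vartheta_i$ and $\eta_i=b_i\vartheta_i$.

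At a root $a$, by \eqref{char} we may number the $r_i$ so that $r_1\equiv\dot a$ modulo $\xi$. We take $\vartheta_i=\theta_i$, so that $\theta_1=d\xi+O(\xi)\,dt$. The vectors $\xi^{1-\beta}\p_1$ and $\xi^{-\beta}\p_2$ are regular, and by \eqref{generic} they are independent modulo $\xi$. Moreover $d\bom_2=\beta\,\xi^{-1}\theta_1\wedge\bom_2+O(\xi^\beta)$. So \eqref{eq} yields $(b_1-\xi^{-1})\p_2+b_2\p_1=O(\xi^\beta)$, that is,
\begin{equation}\label{atroot}
\eta_1=\frac{d\xi}\xi+O(1),\qquad \eta_2=O(\xi).
\end{equation}
In particular $\eta_1$ and $\eta_2$ are non-zero, as they are conjugate.

At a non-root $P$ we have $v_P(\p_i)\ge-\kappa_P$. We also have $v_P(d\bom_2)\ge-3\kappa_P$. Indeed, if $\kappa_P>0$ then differentiation loses at most $1\le2\kappa_P$. If $\kappa_P=0$ then $M$ is unramified at $P$, and derivatives of regular elements are regular. Equation \eqref{eq} reads
$$d\bom_2=\beta(b_1\p_2+b_2\p_1)\,\vartheta_1\wedge\vartheta_2 .$$
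Take its exterior product with the vectors $\p_1$ and $\p_2$, and use $W_1\,dx\wedge dt=\pm(\p_1\wedge\p_2)\,\vartheta_1\wedge\vartheta_2$. We obtain
\begin{equation}\label{poles}
v_P(\eta_i)\ge-\pi_P,\qquad\text{where }\ \pi_P=\nu_1(P)+4\kappa_P .
\end{equation}
Here $\pi_P$ is an integer for finite $P$, and $\pi_\infty>1$. By \eqref{budget} and \eqref{small},
\begin{equation}\label{total}
4{\sum}'\pi_P\le\eps n\Big(4+\frac{32}{m-1}\Big).
\end{equation}

\smallskip
{\sl Step 4. The equation is that of Euler, Poisson and Darboux.}
Write
$$d\eta_2-\eta_1\wedge\eta_2=g\,dx\wedge dt,\qquad d\eta_1-\eta_2\wedge\eta_1=g'\,dx\wedge dt .$$
The functions $g,g'\in M$ are conjugate, so $gg'\in K(x)$. By \eqref{atroot}, at each root one of them vanishes and the other is regular. By \eqref{poles}, both have valuation at least $-2\pi_P$ at a non-root $P$. (If $\pi_P=0$ then $M$ is unramified at $P$.) So $gg'$ has at least $n$ zeros and, by \eqref{total} and \eqref{numerical}, fewer than $n$ poles. Hence $g=g'=0$, which is \eqref{MC}.

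The forms $\eta_1,\eta_2$ are defined over $\bar\Q$, so Lemma \ref{algebraic} applies. We obtain algebraic functions $U$, $V$ and $w=U-V$ with
$$dU=-w\eta_1,\qquad dV=w\eta_2,\qquad dw/w=-(\eta_1+\eta_2),$$
and every form in $Z$ satisfies \eqref{EPD}.

\smallskip
{\sl Step 5. Counting the zeros of $w$.}
Put $N_P=v_P(w)$. This is the residue at $P$ of the rational form on $\P^1_{\bar K}$ induced by $-(\eta_1+\eta_2)$. By \eqref{atroot}, $N_a=-1$ at each root. The residue theorem gives
\begin{equation}\label{residue}
{\sum}'N_P=n .
\end{equation}
We claim that at every non-root
\begin{equation}\label{claim}
N_P\le4\pi_P+\nu_m(P)/\sigma .
\end{equation}

We may assume that $N_P>4\pi_P$. Then $\pi_P\ge1$: for finite $P$ this is because $\eta_1+\eta_2$ has a pole. By \eqref{poles}, $v_P(dU)\ge N_P-\pi_P>0$. So $U=c+O(\xi^\mu)$ with $c\in\bar K$, where
$$\mu=N_P-\pi_P+1\quad(P\ne\infty),\qquad \mu=N_P-\pi_P-1\quad(P=\infty).$$
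In both cases $0<\mu\le N_P$. The coefficient of $dt$ in $dU$ shows that $\dot c=0$, so $c\in k$. Subtracting $c$ from $U$ and $V$, we may assume that $v_P(U),v_P(V)\ge\mu$.

By Lemma \ref{filtration}, $Z$ has a basis $dz_0,dz_1,\dots$ with $dz_j\in Z^{([j/6])}$ for $j\ge6$. A derivative of $z_j$ of order $i\ge1$ has valuation at least $\max(0,[j/6]\mu-i)$. At $\infty$ it has valuation at least $[j/6]\mu$. Since $c_0=1$,
$$W_m=\pm\bigwedge_{i=1}^m\partial_x^i\z\wedge\partial_x^{i-1}\partial_t\z,$$
and each coordinate of $W_m$ is a determinant that involves $2m$ distinct $z_j$.

At $\infty$ we get $\nu_m(\infty)\ge\sigma\mu$. So $N_\infty\le\nu_m(\infty)/\sigma+\pi_\infty+1$, and \eqref{claim} holds.

Let $P$ be finite. If $m=37$, the orders of the derivatives add up to $37\cdot38<4\sigma$. If $m=4$, at least two columns have $j\ge6$, and their entries have valuation at least $\mu-4$. In both cases $\nu_m(P)\ge\sigma(\mu-4)$. So $N_P\le\nu_m(P)/\sigma+\pi_P+3$, and \eqref{claim} holds again.

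Now sum \eqref{claim} and use \eqref{residue}, \eqref{total} and \eqref{budget}:
$$n\le\eps n\Big(4+\frac{32}{m-1}+\frac m\sigma\Big).$$
This contradicts \eqref{numerical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $d\ge2$, and then $q>2$ by Lemma \ref{notcurve}. By Lemma \ref{quadric} and Theorem \ref{key}, the integer $l$ of Lemma \ref{hilbert} is at most $36$. It is at most $3$ if $q\ge17$ is odd. Lemma \ref{hilbert} gives $d\le74$ and $d\le7$ respectively.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{finite} and \ref{prime}]
Binomials are covered by Example \ref{binom}. Since $J(C_{f,q})$ is isogenous to $\prod_iJ^{(f,p^i)}$, it suffices to consider $X=J^{(f,q)}$. Suppose that $G$ is primitive, $f$ is not a binomial and $X^c\ne0$. (A transitive group of prime degree is primitive.) By Lemma \ref{group}(i), $d\ge2$. By Lemma \ref{fromcurve}, $X^c$ does not come from a curve. So Lemma \ref{notcurve} gives
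\begin{equation}\label{last}
q>2,\qquad n>(d-1)/\eps .
\end{equation}

If $p\ge17$ then $d\le7$ by Theorem \ref{bound}, so $p>2d+1$. Lemma \ref{group}(ii) and \eqref{last} give
$$17(d-1)<n\le4^{[d/2]},$$
which is false for $2\le d\le7$. This proves Theorem \ref{main}.

If $q\ne3,4,8$ then $d\le74$. By Lemma \ref{group}(i), $n$ divides $148!$ and its prime divisors are at most $73$. By \eqref{last}, $q<2n$. This proves Theorem \ref{finite}.

If $n$ is prime then $d\ge n-1$ by Lemma \ref{group}(i). Now \eqref{last} gives $(1-\eps)n<2$, which forces $(n,q)=(3,4)$. This proves Theorem \ref{prime}.
\end{proof}

\begin{rem}
If $G$ is doubly transitive then $\End_G(V_{f,p})=\F_p$ \cite[Remark 5.1]{Z}. Hence the only $K$-endomorphisms of $X$ that commute with $\delta_q$ are those in $\Z[\zeta_q]$, and $X^c$ is $0$ or $X$. The last paragraph of the proof then applies with $d=n-1$. It recovers Zarhin's non-isotriviality theorem for all $q$, over the function field of any curve.
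\end{rem}

\begin{thebibliography}{99}

\bibitem{ACL} E. Artal Bartolo, J. I. Cogolludo-Agust\'{\i}n, A. Libgober, {\em Albanese varieties of cyclic covers of the projective plane and orbifold pencils}. arXiv:1702.07328.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, Compact complex surfaces, second edition. Springer, 2004.

\bibitem{B} J.-B. Bost, {\em Algebraic leaves of algebraic foliations over number fields}. Publ. Math. IH\'ES {\bf 93} (2001), 161--221.

\bibitem{BM} W. D. Brownawell, D. W. Masser, {\em Vanishing sums in function fields}. Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.

\bibitem{CLZ} K. Chen, X. Lu, K. Zuo, {\em Finiteness of hyperelliptic and superelliptic curves with CM Jacobians}. arXiv:1611.08477.

\bibitem{D} G. Darboux, Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces, deuxi\`eme partie, Livre IV. Gauthier-Villars, 1889.

\bibitem{FT} W. Feit, J. G. Thompson, {\em On groups which have a faithful representation of degree less than $(p-1)/2$}. Pacific J. Math. {\bf 11} (1961), 1257--1262.

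\bibitem{N} G. Navarro, Characters and blocks of finite groups. Cambridge University Press, 1998.

\bibitem{P} G. P. Pirola, {\em Curves on generic Kummer varieties}. Duke Math. J. {\bf 59} (1989), 701--708.

\bibitem{Z} Yu. G. Zarhin, {\em Superelliptic jacobians}. arXiv:math/0601072.

\bibitem{Z2} Yu. G. Zarhin, {\em Endomorphisms of superelliptic jacobians}. Math. Z. {\bf 261} (2009), 691--707.

\bibitem{Z3} Yu. G. Zarhin, {\em Superelliptic jacobians and central simple representations}. arXiv:2305.12022.

\end{thebibliography}

\end{document}
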